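\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ep}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Zhu algebras and a finiteness theorem\\[2mm] for $\W(2,n)$-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that for only finitely many $n$ is there a vertex operator algebra freely generated by its conformal vector $\omega$ and a primary vector $W$ of weight $n$ with nonzero two-point function. Nothing is assumed about the central charge or the self-coupling of $W$. More precisely, we prove that if $\omega$ and $W$ strongly generate $V$ and $n$ is large enough, then their images in the Zhu algebra $A(V)$ are algebraically dependent. As a consequence, for every large odd $n$, a simple algebra of type $\W(2,n)$ can exist only at finitely many central charges, all of them zeros of Kac determinants.
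\end{abstract}

\section{Introduction}

A vertex operator algebra is of type $\W(2,n)$ if it is strongly generated by the conformal vector $\omega$ and one primary vector $W$ of weight $n$ whose two-point function is nonzero. These are the smallest extensions of the Virasoro algebra. The problem of classifying them goes back to Zamolodchikov \cite{za}, who found $\W(2,3)$, and to Bouwknegt \cite{bo}. For $n=2,3,4,6$, quantum Drinfeld--Sokolov reduction of the semisimple Lie algebras of rank two gives freely generated examples in which the central charge $c$ is a parameter.

There are other examples. Kausch and Watts \cite{kw} and Blumenhagen et al.\ \cite{bf} solved the Jacobi identities for small $n$, and they found many solutions at isolated central charges (see \cite{bs} for a survey). Most of these are consistent only because certain normally ordered polynomials in the generators vanish. For instance, Arakawa and Linshaw \cite{al} exhibit such a relation for $\W(2,5)$ at $c=-7$. There are also sporadic solutions at irrational central charges, such as $\W(2,5)$ at $c=134\pm 60\sqrt5$ and $\W(2,8)$ at $c=350\pm 252\sqrt2$.

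These computations treat one weight at a time. A result for all weights was obtained by Bowcock and Watts \cite{bw}. To a family of $\W$-algebras with a suitable limit as $c\to\infty$ they attach a finite-dimensional Lie algebra, which accounts for the list $2,3,4,6$. Their method does not apply to isolated solutions, and to our knowledge it has been unknown whether freely generated algebras of type $\W(2,n)$ exist for infinitely many $n$.

In this paper we prove that they do not. We show that there is an integer $n_0$ such that for any $V$ of type $\W(2,n)$ with $n\ge n_0$, the natural surjection
\begin{equation}\label{intro-zhu}
\C[h,w]\longrightarrow A(V),\qquad h\mapsto[\omega],\quad w\mapsto [W],
\end{equation}
onto the Zhu algebra has a nonzero kernel. In particular, $V$ is not freely generated. The bound is uniform in the central charge and in the self-coupling. Our proof is by compactness and gives no value for $n_0$.

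Let us indicate how the proof goes. If (\ref{intro-zhu}) is injective, then $V$ has a lowest weight module for every $(h,w)\in\C^2$. For generic $h$, the field $W$ induces operators $T_a$, $a\in\Z$, on the Virasoro primary vectors of this module. They satisfy quadratic relations
\begin{equation}\label{intro-rel}
\sum_{l\ge0}\big(F_l\,T_{a-l}T_{b+l}-F'_l\,T_{b-l}T_{a+l}\big)=\beta_{a,b}T_{a+b}+\delta_{a+b,0}Q_a .
\end{equation}
Here $F_l,F_l'$ are coefficients of Virasoro conformal blocks, while $\beta_{a,b}$ and $Q_a$ are unknown polynomials in $L(0)$ of degree at most $n$. We let $n$ tend to infinity, with $h$ of order $\max(n^2,|c|)$. The bound on the degrees allows us to treat $\beta_{a,b}$ and $Q_a$ as constants, and the blocks approach
\begin{equation}\label{intro-f}
f(x)=\exp\Big(\ep\sum_{k\ge1}\frac{k\,x^k}{y+(k^2-1)\gamma}\Big).
\end{equation}
The numbers $\ep$ and $\gamma$ record the relative size of $n^2$ and $c$, whereas $y$ is at our disposal. The compatibility of the relations on the first three levels then becomes a finite system of equations, and we show that for generic $y$ it has only the trivial solution. The nonzero two-point function of $W$ guarantees a nontrivial one, which is a contradiction.

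Passing to operators on a space of lowest weight vectors is in the spirit of the $Z$-algebras of Lepowsky and Wilson \cite{lw}. Relations of the shape (\ref{intro-rel}) with constant coefficients are familiar from the deformed Virasoro algebra of Shiraishi, Kubo, Awata and Odake \cite{skao} and from its $A_2^{(2)}$ analogue, due to Brazhnikov and Lukyanov \cite{bl}. We use no results from these three papers.

In Section 2, we construct the operators $T_a$ and prove a basis theorem for them. In Section 3, we show that the right-hand sides of the first few relations cannot all be removed, and we normalize them. In Section 4, we derive and solve the compatibility equations with constant coefficients. In Section 5, we pass to the limit and obtain the main theorem.

\section{Primary vectors and the operators $T_a$}

In this preliminary section, we recall some facts on Zhu algebras and Virasoro conformal blocks. We then introduce the operators $T_a$ and their quadratic relations.

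All vector spaces are over $\C$. As usual, we write
$$Y(u,z)=\sum_{j\in\Z}u_jz^{-j-1},\qquad Y(\omega,z)=\sum_{k\in\Z}L(k)z^{-k-2}.$$

\begin{de}
Let $n\ge2$. A vertex operator algebra $V$ is of {\em type $\W(2,n)$} if it is strongly generated by $\omega$ and a primary vector $W$ of weight $n$ with $W_{2n-1}W\neq0$. We say that $V$ is {\em full} if $[\omega]$ and $[W]$ are algebraically independent in $A(V)$.
\end{de}

Write $Y(W,z)=\sum_{k}W(k)z^{-k-n}$, so that
\begin{equation}\label{LW}
[L(j),W(k)]=((n-1)j-k)W(j+k).
\end{equation}
The following facts are due to Zhu \cite{zhu} and to De Sole and Kac \cite[Section 3]{dk2}:

\begin{prop}\label{p-zhu}
Let $V$ be of type $\W(2,n)$. Then $A(V)$ is commutative and is generated by $[\omega]$ and $[W]$. If $V$ is freely generated by $\omega$ and $W$, then $V$ is full. If $V$ is full, then for every $(h,w)\in\C^2$ there is an irreducible $\mathbb N$-graded $V$-module $M(h,w)$ whose lowest level is spanned by a vector $v$ with $L(0)v=hv$ and $W(0)v=wv$.
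\end{prop}

For a partition $\lambda=(k_1\ge\dots\ge k_r)$, set $\ell(\lambda)=r$ and
$$L(-\lambda)=L(-k_1)\cdots L(-k_r),\qquad \pi_\lambda(x)=\prod_{i=1}^r(x+k_in+k_{i+1}+\dots+k_r).$$
Let $G_l(h)$ be the Gram matrix of the basis $L(-\lambda)$, $|\lambda|=l$, of level $l$ of the Virasoro Verma module of central charge $c$ and weight $h$. The conformal block coefficients which we need are the rational functions
\begin{equation}\label{def-F}
F_l(H,h,H')=\sum_{|\lambda|=|\mu|=l}\pi_\lambda(h-H)\,\big(G_l(h)^{-1}\big)_{\lambda\mu}\,\pi_\mu(h-H').
\end{equation}
They are symmetric in $H$ and $H'$, and $F_0=1$. We set $F_l=0$ for $l<0$.

\begin{lem}\label{l-block}
{\rm (a)} Fix $n$, $c$, $l\ge1$ and integers $i,j$. As $h\to\infty$,
$$F_l(h+i,h,h+j)=\frac{(ln-i)(ln-j)}{2lh}+O(|h|^{-3/2}).$$
{\rm (b)} Let $n\to\infty$ along a sequence, with $c$ and $h$ depending on $n$. Set
$$m=\max(n^2,|c|),\qquad \ep_n=n^2/m.$$
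Assume that $2h/m\to y$ and $c/(12m)\to\gamma$, and that the numbers
\begin{equation}\label{def-e}
e_k=\frac{k}{y+(k^2-1)\gamma}\qquad(k=1,2,3)
\end{equation}
are finite. Then for $1\le l\le3$ and fixed integers $i,j,i'$, the number $F_l(h+i,h+j,h+i')$ differs by $o(\ep_n)$ from the coefficient of $x^l$ in $\exp\big(\ep_n(e_1x+e_2x^2+e_3x^3)\big)$.
\end{lem}

\begin{proof}
When $G_l(h)_{\lambda\mu}$ is computed by commutation, each factor $h$ or $c$ uses up at least one operator from each side. Hence this entry has total degree at most $\min(\ell(\lambda),\ell(\mu))$ in $(h,c)$, and the degree is less than $(\ell(\lambda)+\ell(\mu))/2$ unless $\lambda=\mu$. The part of top degree of $G_l(h)_{\lambda\lambda}$ is
$$\lambda^!\prod_i\big(2k_ih+c(k_i^3-k_i)/12\big),$$
where $\lambda^!$ is the product of the factorials of the multiplicities in $\lambda$.

Divide the row and the column indexed by $\lambda$ by $h^{\ell(\lambda)/2}$ in case (a), and by $m^{\ell(\lambda)/2}$ in case (b). The resulting matrix tends to an invertible diagonal matrix, with error $O(|h|^{-1/2})$ in case (a). In that case the $\pi_\lambda$ are constants, so the term $\lambda=\mu=(l)$ dominates. In case (b),
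$$m^{-\ell(\lambda)/2}\pi_\lambda=\ep_n^{\ell(\lambda)/2}(k_1\cdots k_r+o(1)).$$
Therefore $F_l=\sum_{|\lambda|=l}\ep_n^{\ell(\lambda)}e_{k_1}\cdots e_{k_r}/\lambda^!+o(\ep_n)$.
\end{proof}

For the rest of this section and in the next one, $V$ is full of type $\W(2,n)$. We always take $h$ {\em generic}, that is, outside a countable set depending on $V$. In particular, the Verma modules of weights $h+j$, $j\in\Z$, are irreducible, and the nonzero rational functions met below have no zeros or poles in $h+\Z$.

Then $M(h,w)$ is a direct sum of Verma modules. Let $P_j$ be its space of primary vectors of weight $h+j$, so that $P_0=\C v$ and $P_j=0$ for $j<0$. Let $\pr$ be the projection onto $\bigoplus_jP_j$ along $\sum_{k>0}L(-k)M(h,w)$.

\begin{de}
For $a,b\in\Z$ and $u\in P_j$, with $H=h+j$, define
\begin{align}
uT_a&=\pr W(-a)u\in P_{j+a},\nonumber\\
uU_{a,b}&=\sum_{l\ge0}F_l(H,H+a-l,H+a+b)\,uT_{a-l}T_{b+l}.\label{def-U}
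\end{align}
These operators are written on the right, so that products are read from left to right.
\end{de}

\begin{prop}\label{p-rel}
There are polynomials $\beta_{a,b}=-\beta_{b,a}$ and $Q_a=-Q_{-a}$ of degree at most $n$, depending only on $V$ and $W$, such that on $P_j$, with $H=h+j$,
\begin{equation}\label{rel}
U_{a,b}-U_{b,a}=\beta_{a,b}(H)\,T_{a+b}+\delta_{a+b,0}\,Q_a(H).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{LW}), inserting $L(-\lambda)$ on either side of a matrix coefficient of $W$ between primary vectors multiplies it by the corresponding factor $\pi_\lambda$ of (\ref{def-F}). Decomposing $W(-a)u$ into descendants of primary vectors, we get $uU_{a,b}=\pr W(-b)W(-a)u$.

The commutator $[W(-b),W(-a)]$ is a linear combination of modes of the vectors $W_iW$, $i\ge0$. These have weight less than $2n$. By strong generation they are linear combinations of vectors $L(-\lambda){\bf 1}$ and $L(-\lambda)W$ with $\ell(\lambda)\le n$. By the Ward identities, the matrix coefficient of such a vector between primary vectors of weights $H$ and $H+a+b$ is that of ${\bf 1}$ or $W$, times a polynomial in $H$ of degree at most $\ell(\lambda)$. This defines $\beta_{a,b}$ and $Q_a$ for $a>b$, and we extend them by antisymmetry.
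\end{proof}

We call $\max(|a|,|b|,|a+b|)$ the {\em size} of the pair $(a,b)$ and of the relation (\ref{rel}). The relation is {\em homogeneous} if the coefficients on its right-hand side vanish identically in $H$.

Let $s(H)$ be a rational function. The {\em shift by $s$} replaces $T_0$ with $T_0-s(H)$, keeps the other $T_a$, and redefines $U_{a,b}$ by (\ref{def-U}). The new operators again satisfy relations of the form (\ref{rel}), now with rational coefficients. With $H'=H+a+b$, the new $\beta_{a,b}(H)$ is
\begin{equation}\label{shift}
\beta_{a,b}(H)-s(H)(F_a-F_b)(H,H,H')-s(H')(F_{-b}-F_{-a})(H,H',H'),
\end{equation}
and for $a>0$ the new $Q_a$ is $Q_a+s\beta_{a,-a}-s^2F_a(H,H,H)$. From now on an arbitrary shift is allowed. We keep the same notation and set $t=w-s(h)$, so that $vT_0=tv$.

A {\em word} of length $r$ is an expression $vT_{a_1}\cdots T_{a_r}$. Its {\em heights} are $0,\ a_1,\ a_1+a_2,\dots$. Words with a negative height are zero and are discarded. A word is {\em normal} if $a_1\le\dots\le a_r$.

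If $a>b$, then (\ref{rel}) expresses a factor $T_aT_b$ through shorter products and products with a lower middle height. Applying this repeatedly, always at the leftmost possible place, we obtain the {\em normal form} of a linear combination of words. A word whose last height is $0$ is called {\em closed}. It equals $\langle T_{a_1}\cdots T_{a_r}\rangle v$, where $\langle T_{a_1}\cdots T_{a_r}\rangle$ is a polynomial in $t$ of degree at most $r$.

\begin{lem}\label{l-pbw}
Fix a generic $h$. If a linear combination of words, with coefficients independent of $w$, vanishes in $M(h,w)$ for all $w$, then all coefficients of its normal form are zero.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the Lie algebra given by the Virasoro relations, (\ref{LW}) and $[W(j),W(k)]=0$. We first show that its Verma module with $W(0)v=v$ is irreducible (cf.\ \cite{zd} for $n=2$).

Filter this module by the number of factors $L(-j)$, and take a nonzero vector. If its symbol involves some $L(-k)$, choose $k$ maximal. Then $W(k)$ acts on the symbol as $nk\,\partial/\partial L(-k)$. Hence a nonzero submodule contains a nonzero polynomial in the $W(-j)$ applied to $v$. If $k$ is the largest index in this polynomial, then $L(k)$ acts on it as $nk\,\partial/\partial W(-k)$. So the submodule contains $v$.

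Now consider, in $M(h,w)$, the matrix of coefficients of $v$ obtained by applying to the vectors $L(-\lambda)W(-\mu)v$ of level $k$ the transposes of the monomials $L(-\lambda')W(-\mu')$. A commutator $[W(a),W(b)]$ is a sum of products containing at most one mode of $W$. Thus each entry is a polynomial in $w$ of degree at most $\ell(\mu)+\ell(\mu')$, and its coefficient in that degree is the corresponding entry for $\mathfrak a$. The determinant is therefore a nonzero polynomial in $w$. With $p$ denoting the partition function, we get
$$\sum_{j=0}^k p(k-j)\dim P_j\ \ge\ \sum_{j=0}^kp(k-j)\,p(j)$$
for all but finitely many $w$.

The Virasoro submodule generated by all words is stable under $W$, so it equals $M(h,w)$. Hence $P_j$ is spanned by the $p(j)$ normal words with positive indices and last height $j$. By the inequality, these are linearly independent for all but finitely many $w$. A normal word beginning with $T_0^i$ is $t^i$ times one of them, and the lemma follows.
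\end{proof}

\section{The functions $\beta_{a,b}$ and $Q_a$}

Here we establish three properties of the right-hand sides of (\ref{rel}): a nonvanishing statement, a symmetry and a normalization.

Let $\nu_k$ be the coefficient of $t^2$ in $\langle T_kT_{-k}\rangle$, for $k\ge0$. Then $\nu_0=1$, and (\ref{rel}) gives
\begin{equation}\label{nu}
\sum_{j=0}^kF_{k-j}(h,h+j,h)\,\nu_j=0\qquad(k\ge1).
\end{equation}
By Lemma \ref{l-block}(a), $\nu_k\sim-kn^2/(2h)$ for $k\ge1$ as $h\to\infty$. Thus $\nu_k\ne0$ for generic $h$.

The assumption $W_{2n-1}W\ne0$ is used only in the following result:

\begin{prop}\label{p-nonzero}
For any shift, some relation of size at most $3$ is not homogeneous.
\end{prop}

\begin{proof}
Assume the contrary. We prove by induction on $k\ge4$ that all relations of size $k$ are homogeneous. Call a closed word of length $r$ {\em pure} if its value lies in $\C t^r$. Closed words with all heights less than $k$ are pure, because their reduction uses only relations of size less than $k$. We claim that the same holds for closed words with all heights at most $k$.

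Set $\Delta=(F_{k-1}-F_{k-2})(h+k-3,h,h+k)$. By Lemma \ref{l-block}(a),
$$\lim_{h\to\infty}2h\Delta=n^2-\frac{k(k-3)}{(k-1)(k-2)}>0,$$
so $\Delta\neq0$ for generic $h$. Since the relations of size $3$ are homogeneous,
$$vT_{k-3}(U_{2,1}-U_{1,2})=0,\qquad u(U_{-1,-2}-U_{-2,-1})T_{3-k}=0\quad(u\in P_k).$$
In these identities, the terms in which $U$ passes through height $0$ add up to $\Delta\nu_{k-3}t^2\,vT_k$ and $\Delta\nu_{k-3}t^2\,uT_{-k}$, respectively. So, after multiplying by $t^2$, we can replace a step from height $0$ to height $k$ by a combination of paths $0,\,k-3,\,i,\,k$ with $0<i<k$, and likewise for a step from $k$ to $0$. This adds two letters and does not change the number of visits to height $k$.

We may thus assume that the first visit to height $k$ has the form $i,k,j$ with $0<i<k$ and $0<j\le k$. The relation for the pair $(k-i,j-k)$ has size less than $k$, and it removes this visit. The claim follows by induction on the number of visits.

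Let $(a,b)$ have size $k$, and set $N=a+b$. If $N\ge0$, the claim gives
$$\beta_{a,b}(h)\langle T_NT_{-N}\rangle+\delta_{N,0}Q_a(h)\,t=\langle(U_{a,b}-U_{b,a})T_{-N}\rangle\in\C t^3 .$$
As $\nu_N\ne0$ and $h$ is generic, the relation is homogeneous. If $N<0$, use $\langle T_{-N}(U_{a,b}-U_{b,a})\rangle$ instead. This completes the induction.

Now $\langle T_jT_{-j}\rangle=\nu_jt^2$ for all $j$. Before the shift, $T_0$ acts on $v$ by $w$. Hence for $k\ge1$, (\ref{nu}) shows that $[W(k),W(-k)]$ acts on $v$ by
$$F_k(h,h,h)w^2+\sum_{j=1}^kF_{k-j}(h,h+j,h)\nu_jt^2=F_k(h,h,h)(w^2-t^2).$$
For $w=s(h)/2$ this is zero for every $k\ge1$. On the other hand,
$$[W(k),W(-k)]=\sum_{i=0}^{2n-1}\binom{k+n-1}{i}\,o(W_iW),$$
where $o$ denotes the zero mode. On $v$ this is a polynomial in $k$ of degree exactly $2n-1$, because $W_{2n-1}W$ is a nonzero multiple of ${\bf 1}$. This is a contradiction.
\end{proof}

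\begin{lem}\label{l-sym}
Set $\sigma=(-1)^n$, and assume that $s=0$ if $n$ is odd. Then
$$\beta_{a,b}(H)=\sigma\,\beta_{-b,-a}(H+a+b).$$
\end{lem}

\begin{proof}
The contragredient of $M(h,w)$ is $M(h,\sigma w)$, and $W(k)$ acts on it as $\sigma$ times the transpose of $W(-k)$ (see \cite{fhl}). Hence
$$\langle T_{a_1}\cdots T_{a_r}\rangle(t)=\sigma^r\langle T_{-a_r}\cdots T_{-a_1}\rangle(\sigma t).$$
This reversal takes $U_{a,b}$ to $U_{-b,-a}$. We may assume $N=a+b\ge0$. Apply the reversal to $\langle(U_{a,b}-U_{b,a})T_{-N}\rangle$ and compare the coefficients of $t^2$. We get $\nu_N\beta_{a,b}(h)=\sigma\nu_N\beta_{-b,-a}(h+N)$.
\end{proof}

We now fix the shift. If $n$ is odd, take $s=0$. If $n$ is even, first shift by $H\beta_{1,-1}(H)/n^2$. Since $F_1(H,H,H)=n^2/(2H)$, this makes $\beta_{1,-1}$ zero. Then, in terms of the new functions, shift by $s_1=(\beta_{2,1}-\beta_{1,0})/\Lambda$, where
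$$\Lambda(H)=(F_2-F_1)(H,H,H+3)-F_1(H,H,H+1).$$
Note that $\Lambda\sim n/(2H)$ by Lemma \ref{l-block}(a), so $\Lambda\ne0$. By (\ref{shift}), the final functions satisfy
\begin{equation}\label{gauge}
\beta_{1,-1}(H)=-\frac{n^2s_1(H)}{H},\qquad \beta_{2,1}(H)-\beta_{1,0}(H)=s_1(H+1)-s_1(H).
\end{equation}

\begin{rem}\label{r-degree}
The function $s_1$ and the final coefficients of the relations of size at most $3$ are built from polynomials of degree at most $n$ and from $F_1,F_2,F_3$ by a bounded number of arithmetic operations. Those which are nonzero therefore have $O(n)$ zeros and poles in all, with an absolute implied constant.
\end{rem}

\section{Relations with constant coefficients}

In this section, we write down the compatibility conditions for the relations of size at most $3$ when all coefficients are constant. We then solve them for the series (\ref{intro-f}). No vertex operator algebra is involved.

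Let $\ep,f_1,f_2,f_3\in\C$, and set
$$f(x)=\sum_l\mathsf f_lx^l=1+\ep(f_1x+f_2x^2+f_3x^3).$$
The unknowns are numbers $\beta_{a,b}=-\beta_{b,a}$, for pairs of size at most $3$, and $Q_a=-Q_{-a}$, for $|a|\le3$. Define operators $S_1,S_2$ on arrays by $(S_1\beta)_{a,b}=\beta_{a-1,b}$ and $(S_2\beta)_{a,b}=\beta_{a,b-1}$. Define $\Phi_k$, as a polynomial in $\ep$, by
$$\frac{f(xS_1)f(xS_2)}{f(x)}=1+\ep\sum_{k\ge1}\Phi_kx^k.$$
For example,
$$\Phi_1=f_1(S_1+S_2-1),\qquad \Phi_2=f_2(S_1^2+S_2^2-1)+\ep f_1^2(S_1-1)(S_2-1).$$
Let $\Phi_{-k}$ be obtained from $\Phi_k$ by inverting $S_1$ and $S_2$, and set $\Phi_0=0$. We write $\Phi_k(a,b)$ for $(\Phi_k\beta)_{a,b}$. For $k=a+b>0$, set
$$\phi(a,b)=\phi(-a,-b)=f_k(Q_a+Q_{a-k})+\ep\sum_{0<l<k}f_lf_{k-l}Q_{a-l},$$
and set $\phi(a,-a)=0$. Then $\phi$ is antisymmetric.

\begin{de}
A triple of integers $(a,b,d)$ is {\em admissible} if $N=a+b+d\ge0$ and every sum of one, two or three of its entries is at most $3$. For such a triple, set
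\begin{align*}
\E_j(a,b,d)&=\sum_{\rm cyc}\sgn(j-d)\,\Phi_{j-d}(a,b)\qquad(0\le j\le N),\\
\K(a,b,d)&=\sum_{\rm cyc}\Big(\phi(a,b)+\beta_{a,b}\beta_{a+b,d}+\ep\sum_j\Phi_{j-d}(a,b)\,\beta_{N-j,j}\Big).
\end{align*}
The outer sums run over the cyclic permutations of $(a,b,d)$, and the inner sum runs over the integers $j$ strictly between $d$ and $N/2$. The {\em overlap equations} are
$$[a,b,d;j]:\quad \E_j(a,b,d)+\E_{N-j}(a,b,d)=0,\qquad\text{and}\qquad \K(a,b,d)=0.$$
\end{de}

To see where they come from, let $R_{a,b}$ denote the left-hand side of (\ref{rel}) minus the right-hand side. For an admissible triple, set
\begin{equation}\label{def-J}
J=\sum_{\rm cyc}\sum_{l,l'\ge0}\mathsf f_l\mathsf f_{l'}\,v\big(T_{d-l-l'}R_{a+l,b+l'}-R_{a-l,b-l'}T_{d+l+l'}\big).
\end{equation}
This is a finite combination of words with all heights at most $3$.

\begin{lem}\label{l-overlap}
Let $\ep\ne0$. In (\ref{def-U}) and (\ref{rel}), replace the functions $F_l$, $\beta_{a,b}$, $Q_a$ by the constants $\mathsf f_l$, $\beta_{a,b}$, $Q_a/\ep$. Then, up to a multiple of the empty word $v$, the normal form of $J$ is
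$$\ep\sum_{j=0}^N\E_j\;vU_{\min(j,N-j),\,\max(j,N-j)}+\K\,vT_N .$$
\end{lem}

\begin{proof}
Put $T(z)=\sum_aT_az^{-a}$, and let $U_{a,b,d}$ be the coefficient of $z_1^{-a}z_2^{-b}z_3^{-d}$ in
$$f(z_2/z_1)f(z_3/z_1)f(z_3/z_2)\,T(z_1)T(z_2)T(z_3).$$
The words of length three in $J$ add up to
$$\sum_{\rm cyc}v(U_{d,a,b}-U_{d,b,a}-U_{a,b,d}+U_{b,a,d})=0.$$
The terms containing $Q$ add up to $\sum_{\rm cyc}\phi(a,b)\,vT_N$. In the remaining terms, substitute $T_iT_j=\sum_rg_rU_{i-r,j+r}$, where $1/f(x)=\sum_r g_rx^r$. They become
$$\sum_{\rm cyc}v\Big(\beta_{a,b}(U_{a+b,d}-U_{d,a+b})+\ep\sum_{j>d}\Phi_{j-d}(a,b)U_{N-j,j}-\ep\sum_{j<d}\Phi_{j-d}(a,b)U_{j,N-j}\Big).$$
For $i\le j$, $vU_{i,j}$ is a combination of normal words, and it is zero if $i<0$. For $i>j$, it reduces to $vU_{j,i}+\beta_{i,j}vT_{i+j}$ plus a multiple of $v$. Collecting terms gives the formula.
\end{proof}

From now on, let $(\ep,\gamma)\ne(0,0)$, define $e_k$ by (\ref{def-e}), and take
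\begin{equation}\label{def-f}
f_1=e_1,\qquad f_2=e_2+\tfrac12\ep e_1^2,\qquad f_3=e_3+\ep e_1e_2+\tfrac16\ep^2e_1^3 .
\end{equation}
Then $f(x)\equiv\exp(\ep\sum_ke_kx^k)$ modulo $x^4$. The value $\ep=0$ is allowed. Set
$$\kappa=f_2-f_1,\qquad D=\kappa(\ep f_1f_2-f_3-f_1)-f_1(\ep f_1-2)(f_3-f_1).$$
Substituting $S_1=r$ and $S_2=r^{-1}$ in $\Phi_k$ gives a polynomial $\varphi_k(\eta)$ in $\eta=r+r^{-1}$. Set
\begin{align*}
q(\eta)&=\varphi_2-\eta\varphi_1=\kappa\eta^2+f_1(1-\ep f_1)\eta+2\ep f_1^2-3f_2,\\
\rho(\eta)&=\varphi_3-(\eta^2-1)\varphi_1 .
\end{align*}

\begin{lem}\label{l-generic}
For all but finitely many $y$, the numbers
$$f_1,\quad \kappa,\quad \ep f_1-1,\quad \ep f_1^3+\kappa f_2,\quad f_2-2f_1,\quad D$$
are nonzero, and $q$ and $\rho$ have no common zero.
\end{lem}

\begin{proof}
The first four are nonzero rational functions of $y$, since $f_k\sim k/y$ as $y\to\infty$. So is
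$$f_2-2f_1=\frac{\ep}{2y^2}-\frac{6\gamma}{y(y+3\gamma)}.$$
Substituting (\ref{def-f}) into $D$ gives
$$D=\ep e_1^3\big(\tfrac12-\tfrac23\ep e_2\big)+e_1^2\big(2\ep e_2-\tfrac32\ep e_3-1\big)+e_1(3e_3-e_2)-e_2e_3 ,$$
and hence
$$-\tfrac34\,y^3(y+3\gamma)(y+8\gamma)\,D=(18\gamma^2-18\ep\gamma+\ep^2)\,y-\ep\gamma(9\gamma-8\ep).$$
The two coefficients on the right vanish together only if $\ep=\gamma=0$.

For the last assertion, put $z=\eta-1$, $g=3\gamma$ and $p_k=ke_k$. From the exponential form of $f$,
\begin{gather*}
\varphi_1=e_1z,\qquad \varphi_2=e_2(z^2+2z-2)+\tfrac12\ep\varphi_1^2,\\
\varphi_3=e_3(z^3+3z^2-3)+\ep\varphi_1\varphi_2-\tfrac13\ep^2\varphi_1^3 .
\end{gather*}
So a common zero of $q$ and $\rho$ gives a common zero of
\begin{align*}
X&=(2p_1-\ep p_1^2-p_2)z^2+2(p_1-p_2)z+2p_2,\\
Z&=(3p_1-3\ep p_1^2+\ep^2p_1^3-p_3)z^3+3(2p_1-\ep p_1^2-p_3)z^2+3p_3 .
\end{align*}
Suppose that this happens for infinitely many $y$. Then $X$ and $Z$ have a common factor in $\C(y)[z]$. As $y\to\infty$,
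$$yX\to-2(z+4)(z-1),\qquad yZ\to-6z^3-21z^2+27,$$
and the latter does not vanish at $z=-4$. Thus $X$ does not divide $Z$, so $X$ is reducible. Up to a square, its discriminant is
$$25y^2+(8\ep-22g)y+g^2+8\ep g .$$
This is a square in $\C(y)$ only if $\ep^2-18\ep g+6g^2=0$. Hence $\ep g\ne0$ and $\ep/g=9\pm5\sqrt3$.

Now put $\zeta=\ep z/y$ and let $y\to0$. Then
$$\ep X\to-\zeta^2+2\zeta+\frac{8\ep}{g},\qquad \ep Z\to\zeta^3-3\zeta^2+\frac{81\ep}{8g}.$$
These limits must have a common zero $\zeta$, which is not $0$. Eliminating $\ep/g$ gives $64\zeta^2-111\zeta-162=0$, an equation with discriminant $9\cdot43\cdot139$. Therefore $\ep/g=(\zeta^2-2\zeta)/8$ lies in $\Q(\sqrt{43\cdot139})$. This field does not contain $\sqrt3$, a contradiction.
\end{proof}

The main result of this section is the following:

\begin{thm}\label{t-constant}
Let $y$ be as in Lemma \ref{l-generic}, and let $\sigma=\pm1$. Suppose that $(\beta,Q)$ solves the overlap equations and that $\beta_{a,b}=\sigma\beta_{-b,-a}$. If $\sigma=1$, suppose also that $\beta_{2,1}=\beta_{1,0}$. Then $\beta=0$ and $Q=0$.
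\end{thm}

\begin{proof}
The symmetry gives $\Phi_{-k}(a,b)=\sigma\Phi_k(-b,-a)$. The equations $[2,1,-1;1]$ and $[2,1,0;1]$ read
\begin{gather}
\Phi_2(2,1)=\Phi_{-1}(1,-1),\label{eqA}\\
\Phi_1(2,1)+\Phi_2(2,1)=\Phi_{-1}(1,0)+\Phi_1(2,0).\nonumber
\end{gather}
Subtracting and dividing by $f_1$, we get
\begin{equation}\label{eqB}
\beta_{2,1}-\beta_{1,0}=\beta_{2,0}-\beta_{1,-1}.
\end{equation}
We first prove that
\begin{equation}\label{low}
\beta_{a,b}=0\qquad\text{for }|a|,|b|\le2 .
\end{equation}

{\em The case $\sigma=-1$.} Here $\beta_{a,-a}=0$. The equation $[1,0,-1;0]$ gives $\beta_{1,0}=0$, so $\beta_{2,0}=\beta_{2,1}$ by (\ref{eqB}). Then (\ref{eqA}) and $[2,0,-2;0]$ become
$$f_2\beta_{2,1}=\kappa\beta_{2,-1},\qquad(\ep f_1^2-f_2)\beta_{2,1}=\ep f_1^2\beta_{2,-1}.$$
Up to sign, the determinant of this system is $\ep f_1^3+\kappa f_2\ne0$. So (\ref{low}) holds.

{\em The case $\sigma=1$.} By (\ref{eqB}) and the hypotheses, there is an odd sequence $\chi$ with $\beta_{a,b}=\chi_{a-b}$ for $|a|,|b|\le2$. This determines $\chi_1,\dots,\chi_4$. Let $\eta$ act on sequences by $(\eta\chi)_k=\chi_{k+1}+\chi_{k-1}$. Then $\Phi_{\pm k}$ acts on the array $(\chi_{a-b})$ as $\varphi_k(\eta)$.

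Equation (\ref{eqA}) says $(q\chi)_1=0$. The equation $[2,0,-1;0]$ is
$$\Phi_1(2,0)+\Phi_2(2,0)=\Phi_{-1}(0,-1)+\Phi_{-2}(0,-1)+\Phi_1(2,-1),$$
and it says $(q\chi)_2=(q\chi)_1$. Set
$$\theta_1=\chi_2^2-\chi_1(\chi_1+\chi_3),\qquad\theta_2=\chi_2\chi_3-\chi_1(\chi_2+\chi_4).$$
Then
\begin{equation}\label{theta1}
0=\chi_2(q\chi)_1-\chi_1(q\chi)_2=\kappa\theta_2+f_1(1-\ep f_1)\theta_1 .
\end{equation}

Write $\beta_{3,d}=\chi_{3-d}+\Delta_d$. For $d=0,-1,-2$, the only entry with an index $\pm3$ in $[2,1,d;0]$ is $\beta_{3,d}$, and its coefficient is $-\kappa$. For $d=0$ and $d=-1$ we get
\begin{align*}
\kappa\Delta_0&=(\varphi_3\chi)_1+(\varphi_1\chi)_1-(\varphi_2\chi)_2-(q\chi)_1,\\
\kappa\Delta_{-1}&=(\varphi_3\chi)_1+(\varphi_1\chi)_1-(\varphi_2\chi)_2 .
\end{align*}
Hence $\Delta_0=\Delta_{-1}$.

In $\K(2,1,-1)-\K(2,1,0)-\K(2,0,-1)$ the terms $\phi$ cancel. The other terms of these three expressions are, respectively,
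\begin{gather*}
\chi_1\beta_{3,-1}-\chi_2^2+\ep f_1\chi_2(\chi_2-\chi_1),\\
\chi_1(\beta_{3,0}-\chi_1-\chi_2)+\ep f_1\chi_1(\chi_2-\chi_1),\\
\chi_2\chi_3-2\chi_1\chi_3+\ep f_1\chi_1(2\chi_1-2\chi_2+\chi_3).
\end{gather*}
As $\beta_{3,-1}-\beta_{3,0}=\chi_4-\chi_3$, we obtain $(\ep f_1-1)\theta_1=\theta_2$. With (\ref{theta1}) this gives $(\ep f_1-1)(f_2-2f_1)\theta_1=0$. Thus $\theta_1=\theta_2=0$.

Assume that $\chi_1\ne0$. We shall use only the equations $[a,b,d;j]$, which are linear, so we may take $\chi_1=1$. Let $\eta$ now stand for the number $\chi_2$. Since $\theta_1=\theta_2=0$, we can extend $\chi_1,\dots,\chi_4$ so that $\chi_{k+1}+\chi_{k-1}=\eta\chi_k$ for all $k$. Then $q(\eta)=0$, and
$$\varphi_k=\varphi_1\chi_k+\delta_{k,3}\,\rho\qquad(k=1,2,3).$$
We have $\chi_k=(r^k-r^{-k})/(r-r^{-1})$, or its limit if $r=\pm1$, so $\sum_{\rm cyc}\chi_{j-d}\chi_{a-b}=0$. Therefore, on the array $(\chi_{a-b})$,
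$$\E_j=\rho\sum_{\rm cyc}(\delta_{j-d,3}-\delta_{j-d,-3})\chi_{a-b}.$$
For $d=0,-1,-2$, the equation $[2,1,d;0]$ now reads $\rho-\kappa\Delta_d=0$. By the symmetry, $[2,1,-3;0]$ is
\begin{equation}\label{eqC}
\Phi_3(2,1)-\Phi_2(3,-1)+\Phi_1(3,-2)=0 .
\end{equation}
The numbers $\Delta_d$ enter $\Phi_k(3,b)$ through $f(xS_2)/f(x)$, which fixes constant sequences. So (\ref{eqC}) reads $\rho-\kappa(\Delta_{-3}-\Delta_0)=0$.

Finally, $[3,0,-1;0]$ is
$$\Phi_1(3,0)+\Phi_3(3,0)-\Phi_2(3,-1)-\Phi_{-1}(0,-1)-\Phi_{-3}(0,-1)=0 .$$
It reads
$$0=\rho(\chi_3-\chi_1)+(f_3-f_2)(\Delta_{-3}-\Delta_0)-f_3\Delta_{-1}=\frac{\rho}{\kappa}\big(\kappa(\eta^2-2)-f_2\big).$$
Now
$$\kappa(\eta^2-2)-f_2=q(\eta)+f_1(\ep f_1-1)(\eta-2),$$
and $\eta\ne2$ because $q(2)=f_2-2f_1\ne0$. Hence $\rho(\eta)=0=q(\eta)$, contrary to Lemma \ref{l-generic}.

So $\chi_1=0$. Then $\theta_1=0$ gives $\chi_2=0$, and $(q\chi)_1=(q\chi)_2=0$ gives $\chi_3=\chi_4=0$. This proves (\ref{low}).

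{\em Conclusion in both cases.} By (\ref{low}), $[2,1,d;0]$ gives $\beta_{3,d}=0$ for $d=0,-1,-2$. By the symmetry it then does so for $d=-3$ too. Thus $\beta=0$. The equations $\K(2,0,-1)=0$ and $\K(2,1,-1)=0$ become
\begin{gather*}
\kappa Q_2+f_1(\ep f_1-2)Q_1=0,\\
(f_3-f_1)Q_2+(\ep f_1f_2-f_3-f_1)Q_1=0 .
\end{gather*}
Their determinant is $D\ne0$, so $Q_1=Q_2=0$. Then $\K(2,1,-3)=-\kappa Q_3$ gives $Q_3=0$.
\end{proof}

\section{Algebras of type $\W(2,n)$ for large $n$}

We now combine the results of Sections 3 and 4 to prove the main theorem, and we draw a consequence for central charges.

\begin{thm}\label{t-main}
There is an integer $n_0$ with the following property. If $V$ is a vertex operator algebra of type $\W(2,n)$ with $n\ge n_0$, of any central charge, then $[\omega]$ and $[W]$ are algebraically dependent in $A(V)$. In particular, $V$ is not freely generated by $\omega$ and $W$.
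\end{thm}

\begin{proof}
Otherwise there is a sequence of full algebras with $n\to\infty$. Let $m$ and $\ep_n$ be as in Lemma \ref{l-block}(b). Passing to a subsequence, we may assume that $\sigma=(-1)^n$ is constant, that $\ep_n\to\ep$ and that $c/(12m)\to\gamma$. For each $n$, either $\ep_n=1$ or $|c|=m$, so $(\ep,\gamma)\ne(0,0)$. Fix $y$ as in Lemma \ref{l-generic}. For each algebra, make the shift chosen in Section 3.

{\em Choice of $h$.} Consider the nonzero functions among those in Remark \ref{r-degree}. The discs of radius $mn^{-3/4}$ about their $O(n)$ zeros and poles have total area $O(m^2n^{-1/2})$. So for large $n$ we can choose a generic $h$ outside these discs with $|h-my/2|\le mn^{-1/8}$. Then $2h/m\to y$. Factoring any such function $\psi$ into linear factors, we find that for $0\le j\le3$,
\begin{equation}\label{slow}
\frac{\psi(h+j)}{\psi(h)}=1+O\big(n^{7/4}/m\big)=1+o(\ep_n).
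\end{equation}

{\em The limit.} Multiplying $W$ by a nonzero scalar multiplies $s_1$ and the $\beta_{a,b}$ by that scalar, and the $Q_a$ by its square. By Proposition \ref{p-nonzero}, we can therefore arrange that
$$\max\big(|\beta_{a,b}(h)|,\ |\ep_nQ_a(h)|\big)=1,$$
where the maximum is over the relations of size at most $3$. Along a further subsequence,
$$\beta_{a,b}(h)\to\bar\beta_{a,b},\qquad \ep_nQ_a(h)\to\bar Q_a,\qquad(\bar\beta,\bar Q)\ne(0,0).$$
By Lemma \ref{l-sym} and (\ref{slow}), $\bar\beta_{a,b}=\sigma\bar\beta_{-b,-a}$. If $\sigma=1$, the first equation of (\ref{gauge}) gives $s_1(h)=O(1/\ep_n)$. The second one, together with (\ref{slow}), then gives $\bar\beta_{2,1}=\bar\beta_{1,0}$.

{\em The overlap equations.} Fix an admissible triple. Define $\mathsf f_l$ by (\ref{def-f}) with $\ep_n$ in place of $\ep$, and form $J$ as in (\ref{def-J}), using the actual relations (\ref{rel}) of $V$. Then $J=0$ in $M(h,w)$ for every $w$. By Lemma \ref{l-pbw}, all coefficients of the normal form of $J$ vanish.

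These coefficients are polynomials, the same for all $n$, in the $\mathsf f_l$ and in the values of $F_l$, $\beta_{a,b}$, $Q_a$ at arguments $h+j$ with $0\le j\le3$. Only $l\le3$ and relations of size at most $3$ occur. Each factor $\beta$ shortens a word by one letter, and each factor $Q$ by two. So the coefficient of a word of length two is linear in the $\beta$'s and does not involve the $Q$'s. The coefficient of a word of length one is a quadratic form in the $\beta$'s plus a linear form in the $Q$'s.

Replace each value of $F_l$ by $\mathsf f_l$, and each value of $\beta_{a,b}$ or $Q_a$ by its value at $h$. We have $\beta_{a,b}(h)=O(1)$ and $Q_a(h)=O(1/\ep_n)$. By Lemma \ref{l-block}(b) and (\ref{slow}), the replacement changes the coefficients of words of length two by $o(\ep_n)$, and those of words of length one by $o(1)$.

The new coefficients are given by Lemma \ref{l-overlap}, for the parameter $\ep_n$ and the unknowns $\beta_{a,b}(h)$, $\ep_nQ_a(h)$. For $0\le j\le N/2$, the expressions $vU_{j,N-j}$ are related to the normal words $vT_jT_{N-j}$ by a unitriangular matrix with bounded entries. Hence
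$$\ep_n(\E_j+\E_{N-j})=o(\ep_n),\qquad\K=o(1).$$
In the limit, $(\bar\beta,\bar Q)$ is a nonzero solution of the overlap equations. This contradicts Theorem \ref{t-constant}. The last assertion of the theorem follows from Proposition \ref{p-zhu}.
\end{proof}

We say that $W$ has {\em no self-coupling} if the vectors $W_iW$, $i\ge0$, lie in the subalgebra generated by $\omega$. This is automatic if $V$ is simple and $n$ is odd. Indeed, by skew-symmetry the three-point function of $W$ then vanishes, so these vectors are orthogonal to all descendants of $W$ for the nondegenerate invariant form.

\begin{coro}
Let $V$ be of type $\W(2,n)$ with $n\ge n_0$, and assume that $W$ has no self-coupling. Then $c$ is a zero of the Kac determinant $\det G_{2n-2}(n)$, or of the Gram determinant of the Virasoro vacuum module in some weight at most $2n$. In particular, for each such $n$ only finitely many central charges occur.
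\end{coro}

\begin{proof}
Suppose that these determinants are nonzero. Then the ordered monomials in $\omega$ and its derivatives of weight at most $2n$ are linearly independent in $V$. So are the ordered monomials of weight at most $3n-2$ which contain exactly one derivative $\partial^jW$.

Expand the skew-symmetry and Jacobi identities for the generators formally, using only their operator products and reordering. As $W$ has no self-coupling, each identity reduces to a linear combination of monomials of one of these two kinds. The combination vanishes in $V$, so it is zero. Thus the operator products define a nonlinear Lie conformal algebra. By \cite[Theorem 3.9]{dk1}, the universal enveloping vertex algebra of a nonlinear Lie conformal algebra is freely generated. It is of type $\W(2,n)$, which contradicts Theorem \ref{t-main}.

The last assertion holds because the determinants are nonzero polynomials in $c$.
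\end{proof}

\begin{rem}
The condition $W_{2n-1}W\ne0$ cannot be dropped, since the vacuum module of the Lie algebra $\mathfrak a$ in Lemma \ref{l-pbw} is freely generated for every $n$. Nor can Theorem \ref{t-main} be strengthened to say that $A(V)$ is finite-dimensional. By a result of Adamovi\'c \cite{ad}, the singlet algebra of type $\W(2,2p-1)$ has a Zhu algebra of Krull dimension one for every $p\ge2$.
\end{rem}

\end{document}
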